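# Tightness of the Semidefinite Relaxation for Rotation Synchronization on Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronization is the problem of recovering $n$ rotations from noisy measurements of their ratios along the edges of a graph. The likelihood is nonconvex, yet its semidefinite relaxation often returns the exact maximizer. This has been explained at near-optimal noise levels on the complete graph. On lattices, the available guarantees require noise that is polynomially small in $n$. We prove two tightness theorems that hold on every connected graph, for all orthogonal and unitary groups. For adversarial errors, the tolerated size is governed by the conductance and by the length of chains of expanding vertex sets. For Gaussian errors, it suffices that the resistance diameter is at most a constant multiple of $1/\log n$. We also obtain entrywise error bounds and asymptotic normality. For orthogonal groups on lattices of dimension at least three, the threshold for the noise variance is exactly of order $1/\log n$.

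**MSC.** Primary 90C22; secondary 62F12.

**Keywords.** Chaining, effective resistance, entrywise error, rotation averaging, semidefinite relaxation, synchronization.

## 1. Introduction

Orientations must be recovered from relative measurements in computer vision (Eriksson et al., 2018), robotics (Rosen et al., 2019), and signal processing (Singer, 2011). The standard estimator fits one rotation to each vertex of the measurement graph by least squares. This problem is nonconvex, so it is commonly replaced by a semidefinite program (SDP).

In experiments the SDP is often *tight*: it solves the original problem exactly, even though the noise moves the solution away from the truth. Bandeira, Khoo and Singer (2014) posed the explanation of this phenomenon as an open problem. A satisfactory answer is known when all pairs are measured.

The graphs met in applications, however, are sparse and have large diameter. For such graphs, theory has not explained why the SDP tolerates a noise level that hardly decreases with the size of the network. This paper gives an explanation valid on every graph.

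### 1.1 Related Work

On the complete graph with Gaussian noise of level $\sigma$, Bandeira, Boumal and Singer (2017) proved tightness for $U(1)$ when $\sigma\lesssim n^{1/4}$. Zhong and Boumal (2018) reached $\sigma\lesssim\sqrt{n/\log n}$ by a leave-one-out argument, and Ling (2022) extended this to $O(d)$. For the two-element group, results beyond the complete graph go back to Abbe et al. (2014). That case is special because the estimator can equal the truth.

For continuous groups on general graphs, Rosen et al. (2019) showed that some positive noise level is tolerated. Let $\lambda_2$ be the spectral gap of the graph Laplacian. Eriksson et al. (2018) certify a critical point whose residual angles are all of order at most $\lambda_2$ divided by the maximum degree. McRae and Boumal (2024) prove tightness when the noise matrix has operator norm of order at most $\lambda_2/\sqrt n$. On the three-dimensional lattice, these two quantities are of order $n^{-2/3}$ and $n^{-7/6}$. We know of no earlier guarantee on lattices that avoids such a polynomial loss.

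Our starting point comes from ranking. Han and Xu (2023), extending Han, Xu and Chen (2023), obtain entrywise bounds in the Plackett–Luce model without leaving anything out. They sum the estimating equations over a level set of the error, so that interior edges cancel. This forces successive level sets to expand, and the resulting chain controls the error. Effective resistance and spectral gaps appear in other entrywise bounds for ranking (Chen, 2023; Han, Luo and Xu, 2026; Yang and Ma, 2026). All these likelihoods are concave, so the question of tightness does not arise there.

### 1.2 Contributions

Our results are as follows.

- For adversarial errors of size $\varepsilon$, the SDP is tight when $\varepsilon(J+1/\phi)\le2^{-10}$. Here $J$ is the chain length of Han and Xu and $\phi$ is the conductance (Theorem 5.1).
- For Gaussian errors, the SDP is tight with high probability when $R\log n\le c$, where $R$ is the resistance diameter (Theorem 5.2). No assumption on degrees or spectral gaps is made. For fixed $d$, this contains the complete-graph thresholds above. The estimator is also asymptotically normal (Theorem 5.3).
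- On lattices of side $L$ and dimension at least three, the conditions become $\varepsilon\lesssim1/L$ and $\sigma^2\lesssim1/\log n$. Theorems 4.1–4.2 give converses of the same orders.

The proof of Theorem 5.1 carries the chaining method over to a noncommutative group. There the estimating equations are not monotone, and interior edges do not cancel exactly. We chain along level sets of squared distances to suitable centers, so that curvature absorbs what the interior edges leave behind. The use of such convex functions is classical for harmonic maps (Hildebrandt, Kaul and Widman, 1977).

Theorem 5.2 uses the cancellation over vertex sets in a second way. The residuals have zero flux through every cut, which makes the dangerous part of the dual certificate an antisymmetric form. This is a discrete version of the conservation laws in Hélein (2002). Its variance is at most $R$, and $R$ is in turn bounded by chaining. The dependence between the estimator and the noise needs a separate argument. We combine Pisier's inequality with a seminorm that contracts under multiplication by a Gaussian free field. A continuity argument, of the kind used for local laws (Erdős and Yau, 2017), completes the proof.

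### 1.3 Organization

Section 2 describes the model and Section 3 the estimators. Section 4 states the results for lattices and random graphs. Their sufficient conditions follow from the general theorems of Section 5. All proofs are in the appendices.

### 1.4 Notation

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, and let $\mathbb G$ be $O(d)$ or $U(d)$ accordingly. For matrices and vectors, $\langle Y,Y'\rangle=\operatorname{Re}\operatorname{tr}(Y^*Y')$ and $|Y|^2=\langle Y,Y\rangle$. We write $\operatorname{sym}Y=(Y+Y^*)/2$ and $\operatorname{skew}Y=(Y-Y^*)/2$. The space of skew-Hermitian matrices in $\mathbb F^{d\times d}$ is $\mathfrak g$.

The graph $(V,E)$ is simple and connected, with $n\ge2$ vertices and weights $w_e>0$. Each edge has a fixed orientation $e=(i,j)$. At a vertex $i$, the sum $\sum_j$ runs over its neighbors. For a scalar, vector or matrix valued function $f$ on $V$, put
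$$\nabla_ef=f_i-f_j,\qquad \bar f_e=\frac{f_i+f_j}2,\qquad \mathcal E(f)=\sum_ew_e|\nabla_ef|^2 .$$
A bar never denotes conjugation. The effective resistance $R_{ab}$ is the least constant such that $|f_a-f_b|^2\le R_{ab}\mathcal E(f)$ for all $f$, and $R=\max_{a,b}R_{ab}$.

For $A\subset V$, the edge boundary is $\partial A$, its weight is $w(\partial A)$, and $\operatorname{vol}(A)=\sum_{i\in A}\sum_jw_{ij}$. We call $A$ *small* if $\operatorname{vol}(A)\le\operatorname{vol}(V)/2$. Constants $c,C$ and those implicit in $\lesssim$ depend only on $d$ and, for lattices, on the lattice dimension.

## 2. Problem Set-up

### 2.1 The Synchronization Model

The unknown parameters are $\Theta_1,\dots,\Theta_n\in\mathbb G$. On each edge $e=(i,j)$ we observe
$$C_{ij}=\Theta_i\Theta_j^*+N_{ij},$$
and we set $C_{ji}=C_{ij}^*$ and $N_{ji}=N_{ij}^*$. Only the ratios are identifiable, so we measure the error of $X\in\mathbb G^n$ by
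$$\operatorname{err}(X)=\max_{a,b}|X_aX_b^*-\Theta_a\Theta_b^*| .$$

### 2.2 Measurement Noise

We consider two noise models.

**Condition 1 (bounded noise).** The matrices $N_e$ are arbitrary subject to $|N_e|\le\varepsilon$, where $\varepsilon>0$.

**Condition 2 (Gaussian noise).** $N_e=W_e/\sqrt{w_e}$, where all real coordinates of $W=(W_e)_{e\in E}$ are independent standard normal variables.

Thus a common noise level $\sigma$ corresponds to $w_e=\sigma^{-2}$.

### 2.3 Measurement Graphs

Two families illustrate the general results. A *lattice* is the box $\{1,\dots,L\}^k$ or the torus $(\mathbb Z/L\mathbb Z)^k$ with nearest-neighbor edges, where $k\ge2$, $L\ge3$ and $n=L^k$. A *semi-random graph* is an Erdős–Rényi graph with edge probability $\rho$, to which arbitrary edges are added before the noise is drawn.

## 3. Rotation Estimation

### 3.1 The Likelihood Approach

The weighted least squares estimator, which is the maximum likelihood estimator under Condition 2, solves
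$$\max_{X\in\mathbb G^n}\ \sum_{e=(i,j)}w_e\langle C_e,X_iX_j^*\rangle. \tag{3.1}$$
Define the residuals $K_{ij}=X_i^*C_{ij}X_j$, and put $H_{ij}=\operatorname{sym}K_{ij}$ and $B_{ij}=\operatorname{skew}K_{ij}$. Then $H_{ji}=H_{ij}$ and $B_{ji}=-B_{ij}$.

**Proposition 3.1.** *A point $X$ is critical for (3.1) if and only if*
$$\sum_jw_{ij}B_{ij}=0\qquad\text{for all }i\in V. \tag{3.2}$$
*In that case $\sum_ew_eB_e\nabla_ef=0$ for every $f:V\to\mathbb R$.*

Taking $f$ to be an indicator shows that the flux through every cut vanishes.

### 3.2 The Semidefinite Approach

The relaxation of (3.1) is
$$\max\Big\{\sum_{e=(i,j)}w_e\langle C_e,P_{ij}\rangle:\ P\in\mathbb F^{nd\times nd},\ P\succeq0,\ P_{ii}=I\Big\}. \tag{3.3}$$
We call it *tight* if it has a unique solution and this solution is $\widehat X\widehat X^*=(\widehat X_i\widehat X_j^*)_{ij}$ for some $\widehat X\in\mathbb G^n$. Then $\widehat X$ is the global maximizer of (3.1), unique up to a common right factor. If $\mathbb F=\mathbb R$, all $\Theta_i\in SO(d)$ and $\operatorname{err}(\widehat X)<2$, the $\widehat X_i$ have equal determinants, so the problem over $SO(d)$ is solved as well.

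For a critical point $X$, define an operator on functions $v:V\to\mathbb F^d$ by
$$(Sv)_i=\sum_jw_{ij}K_{ij}(v_i-v_j).$$
It acts on matrix valued functions column by column. We call $X$ *certified* if $\langle v,Sv\rangle\ge\frac12\mathcal E(v)$ for all $v$. The next statement is the usual dual certificate, written edge by edge.

**Proposition 3.2.** *At a critical point, $S$ is Hermitian, annihilates constants, and satisfies*
$$\langle v,Sv\rangle=\sum_ew_e\big[\langle\nabla_ev,H_e\nabla_ev\rangle-2\langle\nabla_ev,B_e\bar v_e\rangle\big]. \tag{3.4}$$
*If $S\succeq0$, then $XX^*$ solves (3.3). If $X$ is certified, then (3.3) is tight with $\widehat X=X$.*

Fix a vertex $o$. Let $\mathcal H$ be the space of functions $\Omega:V\to\mathfrak g$ with $\Omega_o=0$, equipped with the Euclidean norm $\mathcal E^{1/2}$.

**Proposition 3.3.** *A certified point with $X_o=I$ extends to a smooth family of critical points with $X_o=I$ for all nearby data. Its derivative in the direction $\dot C$ is $\dot X_i=X_i\Omega_i$, where $\Omega\in\mathcal H$ solves*
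$$\langle\Phi,S\Omega\rangle=\sum_{e=(i,j)}w_e\langle\nabla_e\Phi,X_i^*\dot C_eX_j\rangle\qquad\text{for all }\Phi\in\mathcal H. \tag{3.5}$$

## 4. Results for Lattices and Random Measurement Graphs

In this section all edges have the same weight.

### 4.1 Bounded Noise

**Theorem 4.1 (Lattices, bounded noise).** *On a lattice, Condition 1 with $\varepsilon\le c/L$ implies that (3.3) is tight and $\operatorname{err}(\widehat X)\lesssim\varepsilon L$. On the torus, if $\mathbb G\ne O(1)$, there are data with $\varepsilon\le5/L$ for which (3.3) has more than one solution.*

The converse concerns uniqueness. It does not assert a gap between the values of (3.1) and (3.3).

### 4.2 Gaussian Noise

**Theorem 4.2 (Lattices, Gaussian noise).** *Assume Condition 2 on a lattice. Put $\ell_n=\log n$ if $k=2$ and $\ell_n=1$ if $k\ge3$.*

1. *If $\sigma^2\ell_n\log n\le c$, then with probability at least $1-n^{-10}$, (3.3) is tight and $\operatorname{err}(\widehat X)\lesssim\sigma\sqrt{\ell_n\log n}$.*
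2. *If $\mathbb F=\mathbb R$ and $\sigma^2\log n\ge C$, then the value of (3.3) strictly exceeds that of (3.1), with probability tending to one as $n\to\infty$.*

**Theorem 4.3 (Semi-random graphs).** *Assume Condition 2 on a semi-random graph with $n\rho\ge C\log n$ and $\sigma^2\le c\,n\rho/\log n$. With probability at least $1-2n^{-10}$, (3.3) is tight and $\operatorname{err}(\widehat X)\lesssim\sigma\sqrt{\log n/(n\rho)}$.*

## 5. Results for Arbitrary Measurement Graphs

### 5.1 Tightness

The following is a weighted version of a definition of Han and Xu (2023).

**Definition 1 (Admissible sequences).** A sequence $A_1\subsetneq\dots\subsetneq A_m$ of nonempty small sets is *admissible* if, for each $l<m$, the edges of $\partial A_l$ contained in $A_{l+1}$ have weight at least $w(\partial A_l)/2$. Let $J$ be the largest length of such a sequence, and put
$$\Gamma=\max_{\text{admissible }(A_l)}\ \sum_l\frac1{w(\partial A_l)},\qquad \phi=\min_{A\ne\emptyset\text{ small}}\frac{w(\partial A)}{\operatorname{vol}(A)} .$$

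**Theorem 5.1.** *Assume Condition 1 and $\varepsilon(J+1/\phi)\le2^{-10}$. Then (3.3) is tight and $\operatorname{err}(\widehat X)\le64\,\varepsilon J$.*

**Theorem 5.2.** *There is $c=c(d)>0$ with the following property. Assume Condition 2 and $R\log n\le c$. Then, with probability at least $1-n^{-10}$, (3.3) is tight and $\operatorname{err}(\widehat X)\lesssim\sqrt{R\log n}$.*

Since $R$ does not increase when measurements are added, the hypothesis of Theorem 5.2 is monotone in the graph. Both hypotheses can be checked through admissible sequences.

**Lemma 5.1.**

1. *Every graph satisfies $R\le8\Gamma$.*
2. *With unit weights, $J\lesssim\phi^{-1}\log n$.*
3. *A lattice with unit weights satisfies $J+1/\phi\lesssim L$ and $\Gamma\lesssim\ell_n$.*

Part 1 is a variant of the resistance bound of Benjamini and Kozma (2005). With unit weights, $\sqrt{\Gamma\log n}$ is at most the rapid expansion parameter of Han and Xu. Hence their condition also implies tightness, at any fixed Gaussian noise level and for large $n$.

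### 5.2 Asymptotic Normality

**Theorem 5.3.** *Fix $\mathbb G$, and assume Condition 2 along a sequence of graphs with $n\to\infty$ and $R\log n\to0$. For any vertices $a,o$ with $R_{ao}\ge n^{-9}$,*
$$R_{ao}^{-1/2}\big(\Theta_a^*\widehat X_a\widehat X_o^*\Theta_o-I\big)$$
*converges in distribution to a standard Gaussian vector in $\mathfrak g$.*

The Fisher information of the model is the weighted Laplacian, so this is the Cramér–Rao variance; see Boumal et al. (2014) for such bounds.

## 6. Summary

We have shown that the SDP for synchronization is tight on any connected graph, under conditions that can be read off from chains of expanding sets. For orthogonal groups on lattices of dimension at least three, this determines the Gaussian threshold up to constants.

Several questions remain. In dimension two, Theorem 4.2 leaves a gap between the variances $(\log n)^{-2}$ and $(\log n)^{-1}$. Our conditions are not necessary on every graph, since trees never have a relaxation gap. We have not optimized the dependence on $d$, and we have not treated measurements that include translations.

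## Appendices

Replacing $C_{ij}$, $X_i$ and $P_{ij}$ by $\Theta_i^*C_{ij}\Theta_j$, $\Theta_i^*X_i$ and $\Theta_i^*P_{ij}\Theta_j$ preserves both noise models. We therefore assume that all $\Theta_i=I$. We normalize $X_o=I$ and write $r(X)=\max_i|X_i-I|$, so that $\operatorname{err}(X)\le2r(X)$.

## A. Proofs of Propositions 3.1–3.3

### A.1 Proof of Proposition 3.1

If $\dot X_i=X_i\Omega_i$ with $\Omega_i\in\mathfrak g$, then
$$\dot K_{ij}=X_i^*\dot C_{ij}X_j-\Omega_iK_{ij}+K_{ij}\Omega_j. \tag{A.1}$$
The objective is $\sum_ew_e\langle I,K_e\rangle$. For fixed data, its derivative is
$$\sum_ew_e\langle\nabla_e\Omega,B_e\rangle=\sum_i\Big\langle\Omega_i,\sum_jw_{ij}B_{ij}\Big\rangle .$$
This gives (3.2). Multiplying (3.2) by $f_i$ and summing gives the last claim. ∎

### A.2 Proof of Proposition 3.2

By (3.2), $\Lambda_i:=\sum_jw_{ij}K_{ij}=\sum_jw_{ij}H_{ij}$ is Hermitian. Hence so is $S$, and
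$$\langle v,Sv\rangle=\sum_ew_e\big[\langle v_i,H_ev_i\rangle+\langle v_j,H_ev_j\rangle-2\langle v_i,(H_e+B_e)v_j\rangle\big].$$
Since $B_e$ is skew, $\langle v_i,B_ev_j\rangle=\langle\nabla_ev,B_e\bar v_e\rangle$. This proves (3.4).

If $P$ is feasible, so is $P'=(X_i^*P_{ij}X_j)_{ij}$. Moreover, $\frac12\operatorname{tr}(SP')$ equals the objective at $XX^*$ minus the objective at $P$. Thus $S\succeq0$ implies that $XX^*$ is optimal and that $SP'=0$ for every optimal $P$. If $X$ is certified, the kernel of $S$ consists of the constants. Then $P'_{ij}=P'_{jj}=I$, so $P=XX^*$. ∎

### A.3 Proof of Proposition 3.3

The left sides of (3.2) sum to zero, so the equation at $o$ may be dropped. We have
$$\sum_jw_{ij}(K_{ij}\Omega_j-\Omega_iK_{ij})=\Lambda_i\Omega_i-\Omega_i\Lambda_i-(S\Omega)_i,$$
and $\Lambda_i\Omega_i-\Omega_i\Lambda_i$ is Hermitian. By (A.1), the linearization of (3.2) is therefore
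$$\operatorname{skew}(S\Omega)_i=\sum_jw_{ij}\operatorname{skew}(X_i^*\dot C_{ij}X_j).$$
This is equivalent to (3.5). The left side of (3.5) is positive definite on $\mathcal H$, so the implicit function theorem applies. ∎

## B. Proofs of Theorems 5.1–5.3

### B.1 Proof of Theorem 5.1

#### B.1.1 Preparation

Let $X$ be a critical point with $r=r(X)\le1/8$. Put $D_{ij}=X_i-X_j$ and $\Xi_{ij}=\operatorname{skew}(X_i^*N_{ij}X_j)$. Then $\Xi_{ji}=-\Xi_{ij}$ and $|\Xi_{ij}|\le\varepsilon$. Since $\operatorname{sym}(X_i^*X_j)=I-\frac12D_{ij}^*D_{ij}$, equation (3.2) gives
$$\sum_jw_{ij}(X_i^*X_j-I)=-\sum_jw_{ij}\big(\tfrac12D_{ij}^*D_{ij}+\Xi_{ij}\big).$$

Let $M$ be a matrix with $|M-X_i|\le\kappa\le1/2$ for all $i$. Put
$$u_i=-\langle M,X_i\rangle,\qquad Y_i=X_i^*M-I .$$
Then $|Y_i|\le\kappa$, and $u_i$ equals $\frac12|X_i-M|^2$ up to an additive constant. Take the inner product of the preceding identity with $-X_i^*M$ and use $\langle I,\Xi_{ij}\rangle=0$. We obtain
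$$\sum_jw_{ij}(u_j-u_i)\ge\sum_jw_{ij}\Big[\frac{1-\kappa}2|D_{ij}|^2+\langle Y_i,\Xi_{ij}\rangle\Big]. \tag{B.1}$$

#### B.1.2 Chaining

We claim that
$$r\le1/8\quad\Longrightarrow\quad r\le32\,\varepsilon J\le1/32. \tag{B.2}$$

Take $\kappa=1/2$ and sum (B.1) over a small set $A$. On the left, the interior edges cancel. On the right, a boundary edge contributes at least $-w_e\varepsilon/2$. The operator norm of $M$ is at most $3/2$, so $|Y_i-Y_j|\le\frac32|D_{ij}|$. An interior edge therefore contributes at least
$$w_e\big(\tfrac12|D_e|^2-\tfrac32\varepsilon|D_e|\big)\ge-\tfrac98w_e\varepsilon^2 .$$
The interior edges have total weight at most $\operatorname{vol}(A)/2\le w(\partial A)/(2\phi)$. As $\varepsilon/\phi\le2^{-10}$, we conclude that
$$\sum_{i\in A,\ j\notin A}w_{ij}(u_i-u_j)\le\varepsilon\,w(\partial A). \tag{B.3}$$

Now let $A_l=\{i:u_i\ge\max u-2\varepsilon(l-1)\}$, and suppose that $A_l$ is small. All terms of (B.3) for $A=A_l$ are positive. Hence the boundary edges along which $u$ drops by at most $2\varepsilon$ carry at least half of $w(\partial A_l)$. These edges are contained in $A_{l+1}$, and in particular $A_{l+1}\ne A_l$. If $A_{J+1}$ were small, we would have an admissible sequence of length $J+1$. Thus
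$$\operatorname{vol}\{i:u_i\ge\max u-2\varepsilon J\}>\operatorname{vol}(V)/2 .$$

Apply this to $M^\pm=I\pm M_0/4$, where $|M_0|=1$, and call the resulting functions $u^\pm$. The two sets have a common vertex $z$. For every $i$, add the inequalities
$$u_z^+\ge u_o^+-2\varepsilon J,\qquad u_z^-\ge u_i^--2\varepsilon J .$$
Since $d-\langle I,X_j\rangle=\frac12|X_j-I|^2$ for all $j$, this yields
$$\tfrac14\langle M_0,X_i-I\rangle\le|X_z-I|^2+4\varepsilon J .$$
Maximizing over $M_0$ and $i$ gives $r/4\le r^2+4\varepsilon J$. As $r^2\le r/8$, (B.2) follows.

#### B.1.3 Certificate Verification

We show that a critical point with $r\le1/32$ is certified. Let $v:V\to\mathbb F^d$ satisfy $\mathcal E(v)=1$. By Proposition 3.2, we may assume that its degree-weighted mean is zero. Put
$$f_i=|v_i|^2,\qquad y^2=\sum_ew_e\bar f_e,\qquad x^2=\sum_ew_e\bar f_e|D_e|^2 .$$
Cheeger's inequality (Chung, 1997) states that the normalized Laplacian has spectral gap at least $\phi^2/2$. It gives $y\le1/\phi$.

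Use (B.1) with $M=I$ and $\kappa=r$, multiply by $f_i$, and sum over $i$:
$$-\sum_ew_e\nabla_ef\,\nabla_eu\ge(1-r)x^2+\sum_ew_e\langle\bar f_e\nabla_eY+\bar Y_e\nabla_ef,\ \Xi_e\rangle .$$
Here
$$|\nabla_eu|\le r|D_e|,\qquad|\nabla_eY|=|D_e|,\qquad|\bar Y_e|\le r,\qquad|\nabla_ef|\le2|\nabla_ev|\,\bar f_e^{1/2}.$$
Put $s=\varepsilon y+2r\le0.064$. The Cauchy–Schwarz inequality gives
$$(1-r)x^2\le2rx+\varepsilon yx+2r\varepsilon y\le sx+s^2/4 .$$
Hence $x\le\frac32s\le0.096$.

We have $|B_e|\le\varepsilon+|D_e|$ and $|\bar v_e|^2\le\bar f_e$. So the second term of (3.4) has absolute value at most $2(\varepsilon y+x)\le0.2$. Also $H_e\succeq(1-\varepsilon-2r^2)I\succeq0.99\,I$. Therefore $\langle v,Sv\rangle\ge1/2$.

#### B.1.4 Continuation

Consider the set of $t\in[0,1]$ for which the data $I+tN_e$ have a critical point with $X_o=I$ and $r\le1/32$. It contains $0$, and it is closed by compactness. It is also open: such a point is certified, so by Proposition 3.3 nearby values of $t$ have critical points with $r\le1/8$, and (B.2) applies to them.

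Thus the set contains $t=1$. The theorem follows from Section B.1.3, Proposition 3.2 and (B.2). ∎

### B.2 Proof of Theorem 5.2

#### B.2.1 Preparation

We use two facts about standard Gaussian vectors. In both, $\|\cdot\|$ is any seminorm on a finite-dimensional space and $p\ge2$.

**(G1)** Let $\mathcal A$ be a linear map between Euclidean spaces with operator norm at most $a$. Let $g$ and $g'$ be standard Gaussian in its domain and target. Then $\mathbb E\|\mathcal Ag\|^p\le a^p\,\mathbb E\|g'\|^p$. Indeed, $ag'$ has the law of $\mathcal Ag$ plus an independent centered vector, and Jensen's inequality applies. Taking $\mathcal A$ of rank one gives $\|h\|^p\le|h|^p\,\mathbb E\|g'\|^p$ for every fixed $h$.

**(G2)** (Pisier, 1986, Theorem 2.2.) If $F$ is locally Lipschitz and integrable, and $g'$ is an independent copy of $g$, then
$$\mathbb E\|F(g)-\mathbb EF(g)\|^p\le(\pi/2)^p\,\mathbb E\|DF(g)[g']\|^p .$$

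Let $\mathcal Z=(\mathbb F^{d\times d})^E$. Let $\Pi$ be the orthogonal projection of $\mathbb R^E$ onto the orthogonal complement of $\{\sqrt w\,\nabla f\}$, acting entrywise on $\mathcal Z$. For $Z\in\mathcal Z$ define
$$Q_Z(v)=\sum_e\sqrt{w_e}\big[\langle\nabla_ev,(\operatorname{sym}Z_e)\nabla_ev\rangle-2\langle\nabla_ev,(\Pi\operatorname{skew}Z)_e\bar v_e\rangle\big],$$
$$\|Z\|_{\rm c}=\sup_{\mathcal E(v)\le1}|Q_Z(v)| .$$
Because of $\Pi$, adding a constant to $v$ does not change $Q_Z(v)$. At a critical point, Propositions 3.1–3.2 show that
$$\langle v,Sv\rangle=\mathcal E(v)+Q_Z(v)\qquad\text{for}\quad Z_e=\sqrt{w_e}\,(K_e-I). \tag{B.4}$$
So the point is certified if $\|Z\|_{\rm c}\le1/2$.

For $\Omega\in\mathcal H$ define $T_\Omega:\mathcal Z\to\mathcal Z$ by
$$(T_\Omega Z)_e=Z_e\Omega_j-\Omega_iZ_e,\qquad e=(i,j).$$
Its Euclidean operator norm is at most $2\max_i|\Omega_i|$. Let $U$ be standard Gaussian in $\mathcal H$. Then $U_i$ is $\sqrt{R_{io}}$ times a standard Gaussian vector in $\mathfrak g$.

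**Lemma B.1.** *There is $C_1=C_1(d)$ such that, for $p\ge\max(2,\log n)$ and $\theta=C_1\sqrt{Rp}$,*
$$\mathbb E\|W\|_{\rm c}^p\le(\theta/2)^p,\qquad \mathbb E\big(2\max_i|U_i|\big)^p\le(\theta/2)^p .$$

Let $U^{(1)},U^{(2)},\dots$ be independent copies of $U$, and define
$$\|Z\|_{\rm s}^p=\sum_{l\ge0}\theta^{-lp}\,\mathbb E\|T_{U^{(l)}}\cdots T_{U^{(1)}}Z\|_{\rm c}^p . \tag{B.5}$$

**Lemma B.2.** *Formula (B.5) defines a finite seminorm with $\|\cdot\|_{\rm s}\ge\|\cdot\|_{\rm c}$. Moreover:*

- *(a) $\mathbb E\|T_UZ\|_{\rm s}^p\le\theta^p\|Z\|_{\rm s}^p$ for every fixed $Z$.*
- *(b) $\mathbb E\|W\|_{\rm s}^p\le\theta^p$.*
- *(c) If $Z_e=\sqrt{w_e}\,\mu_eI$ with $\mu_e\in\mathbb R$, then $\|Z\|_{\rm s}\le2\max_e|\mu_e|$.*
- *(d) If $Z$ is supported on one edge $e$, then $\|Z\|_{\rm s}\le10\sqrt{w_e}\,R\,|Z|$.*

Both lemmas are proved in Appendix C. Below, $\beta\in(0,1/2]$ and $p$ are to be chosen, and we assume $R\le1$ and $\theta\le1/5$.

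#### B.2.2 The Good Set

For $Z\in\mathcal Z$ and $Y\in(\mathbb F^{d\times d})^V$, put
$$\|(Z,Y)\|_\star=\|Z\|_{\rm s}+\max_i|Y_i| .$$
To a critical point associate $\Psi=(Z,X-I)$, with $Z$ as in (B.4). Let $\mathcal G\subset\mathcal Z$ be the set of noise values $W$ for which some critical point with $X_o=I$ has $\|\Psi\|_\star<\beta$. Such a point is certified, hence unique. By Proposition 3.3, $\mathcal G$ is open and $\Psi$ is a smooth function on it.

Set $b=\|\Psi\|_\star$ on $\mathcal G$ and $b=\beta$ elsewhere. Then $b(0)=0$. The function $b$ is continuous: by compactness of $\mathbb G^n$, a limit of points with $b\le\beta'<\beta$ lies in $\mathcal G$.

#### B.2.3 Derivative Bounds

Fix a point of $\mathcal G$ and a direction $\dot W$. Put $\widetilde W_e=X_i^*\dot W_eX_j$. Taking $\Phi=\Omega$ in (3.5) gives
$$\tfrac12\mathcal E(\Omega)\le\sum_e\sqrt{w_e}\,\langle\nabla_e\Omega,\widetilde W_e\rangle,\qquad\text{hence}\qquad\mathcal E(\Omega)^{1/2}\le2|\dot W|. \tag{B.6}$$
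By (A.1),
$$\dot Z=(\widetilde W-\sqrt w\,\nabla\Omega)+T_\Omega Z,\qquad|\dot X_i|=|\Omega_i|. \tag{B.7}$$

Let $\dot W=W'$ be standard Gaussian. The bracket in (B.7) is the image of $W'$ under a map of norm at most $3$. Likewise, $\Omega\in\mathcal H$ is its image under a map of norm at most $2$. By (G1), Lemma B.2(a,b) and Lemma B.1,
$$\big(\mathbb E_{W'}\|D\Psi[W']\|_\star^p\big)^{1/p}\le3\theta+2\theta\beta+\theta/2\le5\theta. \tag{B.8}$$
The last part of (G1) then gives $\|D\Psi[\dot W]\|_\star\le|\dot W|$. Since $b$ is continuous and is constant off $\mathcal G$, it is $1$-Lipschitz on all of $\mathcal Z$.

Next let $\dot W$ be a unit vector supported on one edge $e$. Since $|\nabla_e\Omega|^2\le R\,\mathcal E(\Omega)$, the first inequality in (B.6) gives $\mathcal E(\Omega)^{1/2}\le2\sqrt{w_eR}$. By (G1) and Lemma B.2(a,b),
$$\|\sqrt w\,\nabla\Omega\|_{\rm s}+\|T_\Omega Z\|_{\rm s}\le\theta(1+\beta)\,\mathcal E(\Omega)^{1/2}.$$
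Together with Lemma B.2(d) and $|\Omega_i|^2\le R\,\mathcal E(\Omega)$, this yields
$$\|D\Psi[\dot W]\|_\star\le15\sqrt{w_eR},\qquad|\nabla_e\Omega|\le2\sqrt{w_e}\,R. \tag{B.9}$$

Put $\chi=\min(1,2-2b/\beta)$. Let $F=\chi\Psi$ on $\mathcal G$ and $F=0$ elsewhere. On $\mathcal G$, the Euclidean norms of $\Psi$ and $D\Psi$ grow at most linearly in $|W|$. The function $\chi$ is Lipschitz and vanishes off $\mathcal G$. So $F$ is locally Lipschitz and integrable.

Almost everywhere off $\mathcal G$ we have $DF=0$. Almost everywhere on $\mathcal G$,
$$|D\chi[\dot W]|\le(2/\beta)\|D\Psi[\dot W]\|_\star,\qquad\|DF[\dot W]\|_\star\le3\|D\Psi[\dot W]\|_\star. \tag{B.10}$$
By (G2) and (B.8), the $L^p$ norm of $\|F(tW)-\mathbb EF(tW)\|_\star$ is at most $24\theta$ for every $t\in[0,1]$. Markov's inequality gives
$$\mathbb P\big(\|F(tW)-\mathbb EF(tW)\|_\star>66\,\theta\big)\le\exp(-p). \tag{B.11}$$

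#### B.2.4 The Mean

Conjugate all matrices by one element of $\mathbb G$. This preserves the laws of $W$ and $U$, the seminorms, and the set $\mathcal G$, and it commutes with $F$. When $\mathbb F=\mathbb C$, the same is true of entrywise complex conjugation. Hence each matrix component of $\mathbb EF(tW)$ is a real multiple of $I$:
$$\mathbb EF(tW)=\big((\sqrt{w_e}\,\mu_eI)_e,\ (\nu_iI)_i\big).$$

Evaluate $\chi$ and $X$ at $tW$, and put $\tau_t=\mathbb E[\chi\,r(X)^2]\le\beta^2$. Taking traces gives
$$d\,\nu_i=-\tfrac12\mathbb E[\chi|X_i-I|^2],$$
$$d\,\mu_e=-\tfrac12\mathbb E[\chi|\nabla_eX|^2]+\frac t{\sqrt{w_e}}\,\mathbb E\langle W_e,\chi X_iX_j^*\rangle .$$
Apply Gaussian integration by parts to the last term, in the at most $2d^2$ real coordinates of $W_e$. The derivative of $X_iX_j^*$ is $X_i(\nabla_e\Omega)X_j^*$. By (B.9) and (B.10), each partial derivative of $\chi X_iX_j^*$ has norm at most $C\sqrt{w_eR}/\beta$. Lemma B.2(c) now gives
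$$\|\mathbb EF(tW)\|_\star\le C_2\big(\tau_t+\sqrt R/\beta\big), \tag{B.12}$$
where $C_2$ depends only on $d$.

#### B.2.5 Wrap-up

Choose $\beta=\min\{1/2,\,1/(16C_2)\}$. Let $p=C_3\log n$ and $m=\lceil4(dn+\sqrt{2p})/\beta\rceil$. Take $C_3=C_3(d)$ so large that $p\ge\max(2,\log n)$ and $(m+1)\exp(-p)\le n^{-10}$ for all $n\ge2$. Finally, take $c$ so small that $R\log n\le c$ implies
$$R\le1,\qquad66\,\theta\le\beta/8,\qquad C_2\sqrt R/\beta\le\beta/16 .$$
Then the right side of (B.12) is at most $\beta/8$.

Since $\dim\mathcal Z\le d^2n^2$, Gaussian concentration gives $|W|\le dn+\sqrt{2p}$ with probability at least $1-\exp(-p)$. Let $\mathcal O$ be the event that this holds and that the deviation in (B.11) is at most $66\,\theta$ at each $t_l=l/m$, $1\le l\le m$. Then $\mathbb P(\mathcal O)\ge1-n^{-10}$. On $\mathcal O$ we have $\|F(t_lW)\|_\star\le\beta/4$ for all $l$.

We show by induction that $b(t_lW)\le\beta/4$ on $\mathcal O$. This holds for $l=0$. If it holds for $l$, the Lipschitz bound gives $b(t_{l+1}W)\le\beta/2$. Hence $\chi=1$ at $t_{l+1}W$, and
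$$b(t_{l+1}W)=\|F(t_{l+1}W)\|_\star\le\beta/4 .$$
Thus $W\in\mathcal G$, and (3.3) is tight.

Since $\nu_iI$ is Hermitian, on $\mathcal O$ we also have $|\operatorname{skew}X_i|\le66\,\theta$. Moreover,
$$|\operatorname{sym}X_i-I|\le\tfrac12|X_i-I|^2\le\tfrac14|X_i-I|. \tag{B.13}$$
Therefore $r(X)\le88\,\theta\lesssim\sqrt{R\log n}$. ∎

### B.3 Proof of Theorem 5.3

Keep the notation of Section B.2. The last bound gives $\tau_1\lesssim\theta^2+n^{-10}$. By (B.12), it follows that $b(W)\lesssim\theta+n^{-10}$ on $\mathcal O$.

Let $\Omega^0[\dot W]\in\mathcal H$ be the solution of
$$\sum_ew_e\langle\nabla_e\Phi,\nabla_e\Omega^0\rangle=\sum_e\sqrt{w_e}\,\langle\nabla_e\Phi,\dot W_e\rangle\qquad\text{for all }\Phi\in\mathcal H .$$
Then $\Omega^0[W]$ has the law of $U$. At a point of $\mathcal G$, subtract this equation from (3.5) and take $\Phi=\Omega-\Omega^0$. Using (B.4), (B.6) and $|\widetilde W-\dot W|\le2b|\dot W|$, we obtain
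$$\mathcal E(\Omega-\Omega^0)^{1/2}\le4b|\dot W| .$$

Put $\Delta=\chi\operatorname{skew}X_a-\Omega_a^0[W]$. It has mean zero by Section B.2.4. Where $b<\beta/2$, its derivative is $\operatorname{skew}(X_a\Omega_a)-\Omega_a^0$, which has norm at most $6b\sqrt{R_{ao}}\,|\dot W|$. Elsewhere the derivative has norm at most $C|\dot W|$. The Gaussian Poincaré inequality, applied to each coordinate, gives
$$\mathbb E|\Delta|^2\lesssim(\theta+n^{-10})^2R_{ao}+n^{-10}=o(R_{ao}).$$

The vector $R_{ao}^{-1/2}\Omega_a^0[W]$ is standard Gaussian in $\mathfrak g$, and $\chi=1$ on $\mathcal O$. So $R_{ao}^{-1/2}\operatorname{skew}X_a$ has the stated limit. By (B.13), $\operatorname{sym}X_a-I=O_{\mathbb P}(R_{ao})$, which is negligible. ∎

## C. Proofs of Lemmas Related to Gaussian Noise

### C.1 Proof of Lemma B.1

The bound on $\max_i|U_i|$ follows from a union bound, since each real coordinate of $U_i$ has variance at most $R$.

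For $y\in\mathbb R^E$ and real functions $f,g$ vanishing at $o$, put
$$\alpha_y(f,g)=\sum_e\sqrt{w_e}\,y_e\,\nabla_ef\,\nabla_eg,\qquad\gamma_y(f,g)=\sum_e\sqrt{w_e}\,(\Pi y)_e\,\bar f_e\,\nabla_eg .$$
Normalize $v_o=0$. Then $Q_W(v)$ is a combination, with bounded coefficients, of at most $C(d)$ such terms. In each, $y$ is a real coordinate of $W$, and $f,g$ are real coordinates of $v$. It suffices to bound the operator norms of $\alpha_y$ and $\gamma_y$ with respect to $\mathcal E$, for standard Gaussian $y$.

The form $\alpha_y$ is symmetric. The form $\gamma_y$ is antisymmetric, because $\bar f\nabla g+\bar g\nabla f=\nabla(fg)$ and $\Pi y$ is orthogonal to $\sqrt w\,\nabla(fg)$.

Let $(h_l)$ be an $\mathcal E$-orthonormal basis of the real functions vanishing at $o$. Then $\sum_l(h_l(i)-h_l(j))^2=R_{ij}\le R$ for all vertices $i,j$. In particular, $\sum_lh_l(i)^2\le R$. For $\mathcal E(g)=1$ we get
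$$\sum_l\mathbb E\,\alpha_y(h_l,g)^2=\sum_ew_e(\nabla_eg)^2\sum_l(\nabla_eh_l)^2\le R,$$
$$\sum_l\mathbb E\,\gamma_y(h_l,g)^2\le\sum_ew_e(\nabla_eg)^2\sum_l(\bar h_l)_e^2\le R .$$

Thus the matrices of $\alpha_y$ and $\sqrt{-1}\,\gamma_y$ in this basis are Hermitian Gaussian series $\mathcal M$ of size $n-1$ with $\mathbb E\mathcal M^2\preceq RI$. For such a series, Theorem 4.1 of Tropp (2012) gives
$$\mathbb P(\|\mathcal M\|_{\rm op}\ge t)\le2n\exp\!\big(-t^2/(2R)\big).$$
Integrating this tail bounds the $L^p$ norm by $C\sqrt{R(p+\log n)}$. ∎

### C.2 Proof of Lemma B.2

By Lemma B.1 and independence, the operator $T_{U^{(l)}}\cdots T_{U^{(1)}}$ has Euclidean norm with $p$th moment at most $(\theta/2)^{lp}$. So the series (B.5) converges. It defines a seminorm by Minkowski's inequality, and its first term is $\|Z\|_{\rm c}^p$. Shifting the index gives
$$\|Z\|_{\rm s}^p=\|Z\|_{\rm c}^p+\theta^{-p}\,\mathbb E\|T_UZ\|_{\rm s}^p, \tag{C.1}$$
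which proves (a).

For (b), condition on the fields $U^{(l)}$ and apply (G1):
$$\mathbb E\|W\|_{\rm s}^p\le\sum_{l\ge0}2^{-lp}(\theta/2)^p\le\theta^p .$$

For (c), put $\mu_*=\max_e|\mu_e|$. Clearly $\|Z\|_{\rm c}\le\mu_*$. Also $(T_UZ)_e=-\mu_e\sqrt{w_e}\,\nabla_eU$, so $T_UZ$ is the image of $U$ under a map $\mathcal H\to\mathcal Z$ of norm at most $\mu_*$. By (G1), (b) and (C.1), $\|Z\|_{\rm s}^p\le2\mu_*^p$.

For (d), write $\Pi\operatorname{skew}Z=\operatorname{skew}Z-\sqrt w\,\nabla\Phi$. By orthogonality, $\mathcal E(\Phi)=\sqrt{w_e}\,\langle\operatorname{skew}Z_e,\nabla_e\Phi\rangle$. Hence $\mathcal E(\Phi)^{1/2}\le\sqrt{w_eR}\,|Z|$. If $\mathcal E(v)\le1$ and $v_o=0$, then $|\nabla v|$ and $|\bar v|$ are at most $\sqrt R$ on every edge. Therefore
$$|Q_Z(v)|\le3\sqrt{w_e}\,R|Z|+2\sqrt R\,\mathcal E(\Phi)^{1/2}\le5\sqrt{w_e}\,R|Z| .$$
The operators $T_U$ preserve the support of $Z$. Applying this bound to each term of (B.5) and summing proves (d). ∎

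## D. Proofs Related to Graph Topology

### D.1 Proof of Lemma 5.1

**Part 1.** Let $u:V\to\mathbb R$ satisfy $\mathcal E(u)\le1$. Choose $a_*$ such that $\{u>a_*\}$ and $\{u<a_*\}$ are both small, and start from $a_1=\max u$.

While $a_l>a_*$, put $A_l=\{u\ge a_l\}$. Let $a'<a_l$ be a weighted median of the values of $u$ at the outer endpoints of $\partial A_l$, and set $a_{l+1}=\max(a',a_*)$. The sets produced form an admissible sequence, and the procedure ends at $a_*$.

At least half of the weight of $\partial A_l$ lies on edges along which $u$ crosses the whole interval $(a_{l+1},a_l)$. These intervals are disjoint, so
$$\tfrac12\sum_lw(\partial A_l)(a_l-a_{l+1})^2\le\mathcal E(u)\le1 .$$
By the Cauchy–Schwarz inequality, $\max u-a_*\le\sqrt{2\Gamma}$. The same argument for $-u$ gives $R\le8\Gamma$.

**Part 2.** Along an admissible sequence,
$$\operatorname{vol}(A_{l+1})\ge\operatorname{vol}(A_l)+w(\partial A_l)/2\ge(1+\phi/2)\operatorname{vol}(A_l).$$
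All these volumes lie between $1$ and $n^2$, which gives the bound.

**Part 3.** In the box, and hence in the torus, $|\partial A|\ge c\min(|A|,|V\setminus A|)^{1-1/k}$ (Bollobás and Leader, 1991). Degrees lie between $k$ and $2k$, so every small set satisfies $|\partial A|\ge c|A|^{1-1/k}$. This gives $\phi\gtrsim1/L$.

Along an admissible sequence, $|A_{l+1}|\ge|A_l|+|\partial A_l|/(4k)$, so $|A_l|^{1/k}\gtrsim l$. Therefore $J\lesssim L$ and $\Gamma\lesssim\sum_{l\le CL}l^{1-k}\lesssim\ell_n$. ∎

### D.2 Proof of Theorem 4.1

The first claim follows from Theorem 5.1 and Lemma 5.1.

For the second, let $\omega=\exp(\pi\sqrt{-1}/L)$ act on the first complex coordinate. In the real case, identify the first two coordinates with $\mathbb C$. Put $C_e=\operatorname{diag}(\omega,I)$ on the edges pointing in the positive first direction, and $C_e=I$ on the edges in the other directions. Then $\varepsilon\le\sqrt2\,\pi/L$.

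The point $X_i\equiv I$ is critical. On the distinguished coordinate, the edges in the first direction contribute to $S$ a circulant operator with eigenvalues
$$2\cos(\pi/L)-2\cos\big((2l+1)\pi/L\big)\ge0 .$$
All other contributions are Laplacians. So $S\succeq0$, and this point gives a solution of (3.3).

The point that equals $\operatorname{diag}(\omega^{-2x_1},I)$ at the vertex $x$ replaces each residual $\omega$ by $\omega^{-1}$. It has the same objective value, and so gives a second solution. ∎

### D.3 Proof of Theorem 4.2

By Lemma 5.1, $R\lesssim\sigma^2\ell_n$. So part 1 follows from Theorem 5.2.

For part 2, drop the common weight from the objective and consider a unit square of the lattice. Put $C_e^0=I$ on three of its edges and $C_e^0=\operatorname{diag}(-1,1,\dots,1)$ on the fourth.

For any $X\in O(d)^n$, one of the four matrices $X_i^\top C_e^0X_j$ has determinant $-1$, and hence trace at most $d-2$. So the objective of the square is at most $4d-2$. On the other hand, assign the angles $\vartheta_i=0,\pi/4,\pi/2,3\pi/4$ in order around the square, with the fourth edge joining the two ends. The feasible blocks
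$$P_{ij}^0=\operatorname{diag}\big(\cos(\vartheta_i-\vartheta_j),1,\dots,1\big)$$
have objective $4d-4+2\sqrt2$.

Let $s=\max(1,\sigma)$ and $\lambda=20k\sqrt d$. Call the square *frustrated* if $|C_e/s-\lambda C_e^0|\le1$ on its edges and $|C_e/s|\le1$ on all other edges meeting it.

Suppose that some square is frustrated, and let $X$ solve (3.1). Modify $XX^\top$ by using $P^0$ on the square and zero blocks between the square and its complement. The result is feasible. At most $8k$ edges meet the square, and every block of a feasible matrix has norm at most $\sqrt d$. Hence the objective increases by at least
$$s\big[(2\sqrt2-2)\lambda-16k\sqrt d\,\big]>0 .$$

A lower bound on the Gaussian density shows that a given square is frustrated with probability at least $c\exp(-C_4/\min(\sigma,1)^2)$. This is at least $cn^{-1/2}$ when $\sigma^2\log n\ge2C_4$ and $n$ is large. There are at least $cn$ squares whose sets of incident edges are disjoint. By independence, one of them is frustrated with probability tending to one. ∎

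### D.4 Proof of Theorem 4.3

On the orthogonal complement of the constants, the Erdős–Rényi Laplacian is a sum of independent positive semidefinite matrices of norm at most $2$, with mean $n\rho I$. The matrix Chernoff bound (Tropp, 2012, Theorem 1.1) gives
$$\mathbb P(\lambda_2\le n\rho/2)\le n\exp(-n\rho/16)\le n^{-10}.$$
Adding edges does not decrease $\lambda_2$. Hence $R\le2\sigma^2/\lambda_2\le4\sigma^2/(n\rho)$ outside this event, and Theorem 5.2 applies conditionally on the graph. ∎
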